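# Multistage stochastic integer programming in linear time, with nearly optimal parameter dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve integer programs of size $n$, primal treedepth $d$ and largest coefficient $\Delta$ in time $2^{(2\Delta)^{O(2^d)}}n$ on a word RAM. In the arithmetic model the cost is one more factor $\log n$. The best previous bound independent of the bit length was $2^{(2\Delta)^{d^{O(d)}}}n\log^{O(2^d)}n$. We also lower the exponent of $\log n$ in the parallel running time from $O(2^d)$ to $2d+1$, and we improve the proximity and Graver bounds. New lower bounds show that, for fixed $\Delta$, our parameter dependence is nearly optimal under the Exponential Time Hypothesis (ETH).

## 1. Introduction

We consider the program

$$\min\{c^\top x : Ax\le b,\ x\in\mathbb Z^m\}\tag{IP}$$

with integer data. Equations and variable bounds are written as rows. The matrix $A$ is given in sparse form, its entries have absolute value at most $\Delta\ge1$, and $n$ is its number of rows plus columns. To *solve* (IP) is to return an optimum or to report infeasibility or unboundedness.

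We say that $A$ has **shape** $(s_1,\dots,s_t)$ if there is a rooted forest with levels $1,\dots,t$, the roots being at level 1, such that:

- each variable is *owned* by one node, and a node at level $j$ owns between 1 and $s_j$ variables;
- each row is *located* at a node $v$ and uses only variables in $X_v$, the set of variables owned by $v$ and its ancestors.

Levels may be empty, so we assume $t\ge2$. Put $r=s_1$ and $d=s_1+\dots+s_t$. Shape $(r,s)$ is the two-stage case. Shape $(1,\dots,1)$ means primal treedepth at most $d$. The forest is part of the input; for treedepth it can be found in time $2^{O(d^2)}n$ [18].

### Previous results

Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and Weismantel [1] solve (IP) with $f(d,\Delta)\,n\log^{O(2^d)}n$ arithmetic operations, or in time $f(d,\Delta)\log^{O(2^d)}n$ on $n$ processors. Their $f$ is a tower of exponentials. For two stages, the published version of [1] gives $2^{((r+s)\Delta)^{O(r(r+s))}}n\log^{O(rs)}n$.

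Klein and Reuter [2] improved the proximity bound, the Graver bound and the factor $f$ to $2^{(d\Delta)^{O(d^{3t+1})}}$. To our knowledge, [1] and [2] give the best running times that do not depend on the bit length.

Other algorithms depend on the bit length $L$ of the numbers but allow separable convex objectives. Hunkenschröder, Koutecký, Levin and Vu [3] achieve $f(d,\Delta)\,nL$. For two stages with $k$ rows per block, Ligthart [4], building on [5, 6], achieves $2^{O(r(\sqrt k\Delta)^k+r^2\log r)}s^{O(1)}nL^{O(1)}$, even with large first-stage coefficients. So a singly exponential dependence on $r$ was known for weakly polynomial algorithms.

Under ETH, Jansen, Klein and Lassota [7] exclude the parameter dependence $2^{2^{o(s)}}$ for two stages. Hunkenschröder, Klein, Koutecký, Lassota and Levin [8] exclude $2^{2^{2^{o(d)}}}$ for treedepth.

### New results

The *arithmetic model* is that of [1]: arithmetic, comparisons and rounding have unit cost. On the *word RAM*, each input number and each address fits in a word. We use the usual instructions, including the most significant bit, which can be simulated in constant time [17]. Our bounds do not depend on the word length, and all algorithms are deterministic.

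Define

$$\sigma=1+\max_{j\ge2}s_j,\qquad D=(\sigma\Delta)^{(s_2+1)\cdots(s_t+1)},\qquad M=\max\{r,D\}.$$

**Theorem 1.** (IP) can be solved in time $M^{O(M^2)}\,n$ on the word RAM, and in time $M^{O(M^2)}\,n\log n$ in the arithmetic model.

**Theorem 2.** On an arithmetic PRAM with $n$ processors, (IP) can be solved in time
$$(2\Delta)^{O(d^22^d)}\log^{2d+1}n+M^{O(M^2)}\log n.$$

**Theorem 3.** There is $\rho\le M^{O(M)}$ such that the following hold. If (IP) is feasible, every optimum of its linear relaxation is within $\ell_\infty$-distance $\rho$ of an integer optimum. Every Graver basis element of $A$ has $\ell_\infty$-norm at most $2\rho$.

**Theorem 4.** Assume ETH, and let $|I|$ be the encoding length. Already for $\Delta=1$, feasibility of (IP) cannot be decided

- (a) in time $2^{2^{2^d/d^C}}|I|^{O(1)}$ for treedepth $d$, where $C$ is an absolute constant;
- (b) in time $2^{s^{o(s)}}|I|^{O(1)}$ for shape $(1,s)$.

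The two main cases compare as follows.

| | Previous [1, 2] | This paper |
|---|---|---|
| Treedepth, sequential | $2^{(2\Delta)^{d^{O(d)}}}n\log^{O(2^d)}n$ | $2^{(2\Delta)^{O(2^d)}}n$ |
| Treedepth, parallel | $2^{(2\Delta)^{d^{O(d)}}}\log^{O(2^d)}n$ | $2^{(2\Delta)^{O(2^d)}}\log^{2d+1}n$ |
| Treedepth, proximity | $2^{(2\Delta)^{d^{O(d)}}}$ | $2^{(2\Delta)^{O(2^d)}}$ |
| Two stages, sequential | $2^{((r+s)\Delta)^{O(r(r+s))}}n\log^{O(rs)}n$ | $r^{O(r^2)}2^{(2s\Delta)^{O(s)}}n$ |
| Two stages, proximity | $2^{((r+s)\Delta)^{O(r(r+s))}}$ | $r^{O(r)}2^{(2s\Delta)^{O(s)}}$ |

The new sequential entries are for the word RAM. In the arithmetic model they carry one factor $\log n$, which we do not know how to remove.

For fixed $\Delta$, write the best possible dependence on treedepth as $2^{2^{2^{e(d)}}}$. Under ETH, $e(d)$ was known to lie between $\Omega(d)$ and $O(d\log d)$. We place it between $d-O(\log d)$ and $d+O(1)$. For two stages, the dependence on $s$ is $2^{s^{\Theta(s)}}$. The first arXiv version of [1] states its two-stage bound with base $2\Delta$ instead of $(r+s)\Delta$; by Theorem 4(b), that form would contradict ETH.

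**Borrowed ideas.** Clearing denominators by a least common multiple is used in [1, 9]. Rounding conic coefficients, and the exchange argument for proximity, come from [10]. Lemma 6 is a Hoffman-type bound [11]. The sequential algorithm combines grid scaling [3, 15] with the removal of provably slack constraints, in the style of Tardos and Orlin [13, 14]. The parallel algorithm uses prune and search [16].

## 2. Elimination and an error bound

We write $\|\cdot\|$ for the maximum norm and $\alpha^+=\max\{\alpha,0\}$. The relation $u\sqsubseteq v$ means that each $u_k$ lies between $0$ and $v_k$. The Graver basis of $A$ is the set of $\sqsubseteq$-minimal nonzero integer vectors in $\ker A$.

Fix the forest. Add a dummy node $o$ at level 0 that owns no variable and is the parent of all roots.

A linear system is **admissible** if its coefficients are integers of absolute value at most $\Delta$ and each row is located at a node. Right-hand sides may be real. Admissibility is preserved by deleting, duplicating or negating rows, and by adding unit rows. The **weight** of an integer combination of rows is the sum of the absolute values of its multipliers.

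Define

$$\Gamma_t=\Delta,\qquad \Gamma_{j-1}=(s_j+1)!\,\Gamma_j^{\,s_j+1},\qquad \Gamma=\Gamma_0,\qquad \rho=3^{D+1}\Gamma^4 .$$

Then $\Gamma_{j-1}\ge2\Gamma_j$ and $\Gamma\ge d\Delta$. In particular, $|ax|\le\Gamma\|x\|$ for every admissible row $a$.

For $j\ge2$ we have $\sigma\Gamma_{j-1}\le(\sigma\Gamma_j)^{s_j+1}$, so $\Gamma_1\le D/2$. Hence $\Gamma\le(r+1)!\,D^{r+1}$. Since $d\le2M$, we get

$$\rho\le M^{O(M)},\qquad \rho^{O(d)}\le M^{O(M^2)}.$$

We use the following estimate together with Cramer's rule.

**(C)** If an integer matrix has at most $s_j$ columns and entries bounded by $\Gamma_j$, its subdeterminants are bounded by $s_j!\,\Gamma_j^{s_j}$. So the absolute values of any $s_j+1$ of them sum to at most $\Gamma_{j-1}/\Gamma_j$.

**Lemma 5.** Let $Ax\le b$ be admissible. For each node $v$ at level $j\ge0$ there is a finite system $E_v$ of inequalities in the variables $X_v$ such that:

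1. an assignment to $X_v$ satisfies $E_v$ if and only if it extends to a solution of all rows located in the subtree of $v$;
2. each member of $E_v$ is a nonnegative integer combination of rows of weight at most $\Gamma_j/\Delta$, so its coefficients are bounded by $\Gamma_j$.

*Proof.* Work from the leaves up. Let $E_v$ consist of the rows located at $v$ and, for each child $u$, a description of the projection of $E_u$ to $X_v$. This gives property 1.

Let $B$ be the coefficient matrix of $E_u$ on the variables owned by $u$. By Farkas' lemma, the projection is described by the combinations of $E_u$ given by the extreme rays of $\{\lambda\ge0:\lambda^\top B=0\}$. Such a ray is supported on a minimal dependent set of rows of $B$. It therefore has a generator whose nonzero entries are, up to sign, at most $s_{j+1}+1$ subdeterminants of $B$. By (C), weights grow by a factor of at most $\Gamma_j/\Gamma_{j+1}$. ∎

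**Lemma 6.** If an admissible system is feasible and $y$ violates each row by at most $\eta\ge0$, then it has a solution $x$ with $\|x-y\|\le\Gamma\eta$.

*Proof.* Add the rows $\pm(x_k-y_k)\le\Gamma\eta$, and suppose the result is infeasible. Then $E_o$ contains an inequality $0\le\beta$ with $\beta<0$ and weight at most $\Gamma$. It uses a new row, because the old system is feasible.

The number $\beta$ equals the same combination of the slacks at $y$. New rows have slack $\Gamma\eta$, and old rows have slack at least $-\eta$. So $\beta\ge\Gamma\eta-\Gamma\eta=0$, a contradiction. ∎

## 3. Proximity

Put $R=2\cdot3^D\Gamma^2$.

**Lemma 7.** If $A$ is admissible and $Ay\le0$, there is an integer vector $g$ with $Ag\le0$ and $\|g-y\|\le R$.

*Proof.* Let $L_t=1$ and $L_{j-1}=L_j\cdot\operatorname{lcm}(1,\dots,\Gamma_{j-1})$ for $j\ge2$. Hanson's bound $\operatorname{lcm}(1,\dots,k)\le3^k$ [12] gives $L_j\le3^{2\Gamma_1}\le3^D$.

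For $j=1,\dots,t$ we move $y$ inside the cone so that its coordinates at level $j$ become multiples of $L_j$. Earlier levels are left unchanged.

Consider a node $v$ at level $j$, and let $y_v$ be the part of $y$ that it owns. Substituting the values of the proper ancestors into $E_v$ gives a polyhedron $Q=\{q:Bq\le\beta\}$ containing $y_v$.

First, $Q$ contains a point $p$ whose coordinates are multiples of $L_j$. For $j=1$ take $p=0$. For $j>1$, the entries of $\beta$ are multiples of $L_{j-1}$. A minimal face of $Q$ is the solution set of a subsystem of $Bq=\beta$. It contains a point whose coordinates are integer combinations of entries of $\beta$, divided by a nonzero subdeterminant of $B$. By (C), that subdeterminant divides $L_{j-1}/L_j$, so this point serves as $p$.

Next consider the cone of all $u$ such that each coordinate of $(u,Bu)$ is zero or has the sign of the corresponding coordinate of $(y_v-p,\,B(y_v-p))$. This cone is pointed. By Cramer's rule, it is generated by integer vectors of norm at most $s_j!\,\Gamma_j^{s_j}$. By Carathéodory's theorem, $y_v-p=\sum_k\mu_ku_k$ with at most $s_j$ generators $u_k$ and with $\mu_k\ge0$. Set

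$$q_v=p+\sum_k L_j\lfloor\mu_k/L_j\rfloor\, u_k .$$

Each coordinate of $Bq_v$ lies between those of $Bp$ and $By_v$, so $q_v\in Q$. The coordinates of $q_v$ are multiples of $L_j$, and $\|q_v-y_v\|\le L_j\Gamma_{j-1}$.

Now add to $Ax\le0$ the equations that fix levels below $j$ (that is, levels $1,\dots,j-1$) to their current values and level $j$ to the vectors $q_v$. This system is feasible by Lemma 5, and $y$ violates it by at most $3^D\Gamma_{j-1}$. By Lemma 6, we can move $y$ to a solution at distance at most $3^D\Gamma\,\Gamma_{j-1}$.

After step $t$ the vector is integral. The total movement is at most $3^D\Gamma\sum_j\Gamma_{j-1}\le R$. ∎

**Lemma 8.** Let $A$ be admissible, $z\in\mathbb R^m$ and $\tau\ge0$. There is $y$ with $\|y-z\|\le\Gamma\tau$ such that every row $a$ satisfies $ay\sqsubseteq az$ and $|ay|\le(|az|-\tau)^+$.

*Proof.* Negate rows so that $Az\ge0$. The system $0\le ay\le(az-\tau)^+$, taken over all rows $a$, is admissible. It is satisfied by $0$ and violated by at most $\tau$ at $z$. Apply Lemma 6. ∎

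**Lemma 9 (conformal rounding).** Let $A$ be admissible and $z\in\mathbb R^m$. There is an integer vector $g$ with $g\sqsubseteq z$, $Ag\sqsubseteq Az$ and $\|g-z\|\le\rho$.

*Proof.* Append the unit rows to $A$, and negate rows so that $Az\ge0$. Take $y$ from Lemma 8 with $\tau=\Gamma R$. Then $y$ lies in the cone

$$\{x: Ax\ge0,\ \text{and } ax=0\text{ for each row with }az\le\tau\}.$$

Lemma 7 gives an integer point $g$ of this cone with $\|g-y\|\le R$. If $az\le\tau$, then $ag=0$. Otherwise $0\le ag\le ay+\Gamma R\le az$. Finally, $\|g-z\|\le(\Gamma^2+1)R\le\rho$. ∎

*Proof of Theorem 3.* Let $x^*$ be an optimum of the relaxation. An integer optimum $y$ exists, since objective values are integers bounded from below. Apply Lemma 9 to $z=y-x^*$.

Since $Ag\sqsubseteq Az$, both $x^*+g$ and $y-g$ are feasible. Optimality of $x^*$ gives $c^\top g\ge0$. So $y-g$ is an integer optimum, and $\|y-g-x^*\|\le\rho$.

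For the Graver bound, let $z\in\ker A$ be integral with $\|z\|>2\rho$. Lemma 9 applied to $z/2$ gives a nonzero integer $g\in\ker A$ with $g\sqsubseteq z/2$. So $z$ is not minimal. ∎

## 4. The sequential algorithm

### 4.1 Reduction to linear programming

**Dynamic programming.** Let $N\ge2$, and let $a_i$ denote the rows of $A$. A function $G(u)=w^\top u+\sum_i\varphi_i(a_iu)$ can be minimized over $\{-N,\dots,N\}^m$ as follows. Each node $v$ has a table indexed by $\{-N,\dots,N\}^{X_v}$. An entry is the sum of

- the linear terms of the variables owned by $v$,
- the terms of the rows located at $v$, and
- for each child, the minimum of its table over the variables that it owns.

A minimizer is read off from the top down, with fixed tie-breaking. Building the tables takes time $N^{O(d)}n$, or $N^{O(d)}\log n$ on $n$ processors. Reading the minimizer on one set $X_v$ takes time $N^{O(d)}$.

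If all terms are finite, changing one term also takes time $N^{O(d)}$. Only the tables on one path to a root change, and each is updated by adding a difference.

**Adding a box.** Let $U=\Gamma\|b\|+\rho$. By Lemma 6 applied at $y=0$, every nonempty face of $\{x:Ax\le b\}$ has a point of norm at most $\Gamma\|b\|$. By Theorem 3, used with objectives $0$ and $c$, adding the rows $\pm x_k\le U$ preserves integer feasibility and any finite optimal value.

Suppose we can solve the boxed relaxation. If it is infeasible, so is (IP). Otherwise let $x^*$ be an optimum. By Theorem 3, it suffices to run the dynamic program on $\lfloor x^*\rfloor+\{-\rho,\dots,\rho\}^m$, with cost $+\infty$ for a violated row.

A feasible (IP) is unbounded exactly when $\min\{c^\top x:Ax\le0,\ \|x\|\le1\}<0$. This is another boxed linear program.

So it remains to solve admissible linear programs that contain box rows, in time $\rho^{O(d)}n$ on the word RAM.

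### 4.2 A penalty function

Give the $l$-th variable of a node at level $j$ the rank $s_1+\dots+s_{j-1}+l$. Set $w_k=\varepsilon c_k+\varepsilon^{1+\operatorname{rank}(k)}$ and

$$F(x)=w^\top x+\sum_i(a_ix-b_i)^+ .$$

**Lemma 10.** For all sufficiently small $\varepsilon>0$, the function $F$ has a unique minimizer $x^*$, which does not depend on $\varepsilon$. If the linear program is feasible, $x^*$ is an optimal solution of it.

*Proof.* The box rows make $F$ coercive for small $\varepsilon$. The hyperplanes $a_ix=b_i$ divide space into finitely many pointed polyhedra, and $F$ is affine on each. So the minimizers form the convex hull of the minimizing vertices.

There are finitely many vertices, and their values are polynomials in $\varepsilon$. Hence the set of minimizers is the same for all small $\varepsilon$. Every minimizer therefore lexicographically minimizes, over $\mathbb R^m$, the vector

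$$\Big(\sum_i(a_ix-b_i)^+,\ c^\top x,\ \Sigma_1(x),\dots,\Sigma_d(x)\Big),$$

where $\Sigma_l$ is the sum of the variables of rank $l$. This proves the last claim. It also shows that all minimizers have the same values $\Sigma_l$.

Suppose $x\ne y$ are minimizers. Choose $k$ with $x_k\ne y_k$ whose owner $v$ has the least level. Exchange the values of $x$ and $y$ on the subtree of $v$, obtaining $x'$ and $y'$.

Since $x$ and $y$ agree on the proper ancestors of $v$, we have $F(x')+F(y')=F(x)+F(y)$. So $x'$ is a minimizer. But $k$ is the only variable of its rank in that subtree, so $\Sigma_{\operatorname{rank}(k)}(x')\ne\Sigma_{\operatorname{rank}(k)}(x)$. This is a contradiction. ∎

The algorithms keep $\varepsilon$ symbolic. Costs are polynomials of degree at most $d+1$ in $\varepsilon$ and are compared lexicographically. Any finite run agrees with the run for all sufficiently small real $\varepsilon$, so the analysis may treat $\varepsilon$ as a real number.

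**Lemma 11 (sensitivity).** Let $F(x)=w^\top x+\sum_i(a_ix-b_i)^+$ be any function of this form with admissible rows and a unique minimizer $x^*$. Obtain $F'$ by replacing $b$ with $b'$, where $\|b'-b\|\le\eta$.

- (a) Every minimizer $y$ of $F'$ satisfies $\|y-x^*\|\le\Gamma\eta$.
- (b) Let $y$ minimize $F'$ over the points of a grid $x^0+\delta\mathbb Z^m$ that lie in a box containing $x^*$. Then $\|y-x^*\|\le\Gamma\eta+\rho\delta$.

*Proof.* Let $z=y-x^*$. Apply Lemma 8 with $\tau=\eta$ and with the unit rows appended, and call the result $g$. In case (b), also apply Lemma 9 to $g/\delta$, and replace $g$ by $\delta$ times the result.

Now $\|z-g\|$ is at most the claimed bound, and

$$g\sqsubseteq z,\qquad a_ig\sqsubseteq a_iz,\qquad |a_ig|\le(|a_iz|-\eta)^+ .$$

If $a_ig>0$, then $a_i(y-g)-b_i'\ge a_ix^*-b_i$. If $a_ig<0$, the reverse inequality holds. Convexity of each term gives

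$$F(x^*+g)-F(x^*)\le F'(y)-F'(y-g)\le0 .$$

In case (b), the last step uses that $y-g$ is a grid point in the box. Uniqueness of $x^*$ forces $g=0$, which proves the bound. ∎

### 4.3 A data structure for nearly consistent equations

A *queue* stores nonnegative integers under insertion and deletion by pointer, and reports one that is at least half the maximum. In the arithmetic model, a heap does this in logarithmic time. **This is the only source of the factor $\log n$ in Theorem 1.**

On the word RAM, keep one linked list for each bit length and a bit mask of the nonempty lists. Report an element of the highest nonempty list. For numbers of $O(1)$ words, each operation takes constant time. The table of list heads needs no initialization, since the mask identifies its valid entries.

With two queues we can maintain a multiset of integers and report a pair whose difference is at least half its diameter. Keep an anchor $\alpha$, a lower part with elements at most $\alpha$, and an upper part with elements at least $\alpha$. Store each part in a queue keyed by distance to $\alpha$, and report the outputs of the two queues.

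If the multiset has at least two elements and one part is empty, rebuild. That is, choose a median as the new anchor, by linear-time selection, and split the elements evenly. The absolute difference of the two sizes is a potential that pays for rebuilding. So an update costs $O(1)$ queue operations, amortized.

Call $|a_ix-b_i|$ the **residual** of row $i$ at $x$.

**Lemma 12.** A set $P$ of rows can be maintained under insertion and deletion, with $\rho^{O(d)}$ arithmetic and queue operations per update, amortized. The structure provides an integer $\eta(P)\ge0$, a set $Z(P)\subseteq P$ and a set of *free* variables such that:

- **(E1)** If $\eta(P)>0$, then $|Z(P)|\le\Gamma$, and at every point some row of $Z(P)$ has residual at least $\eta(P)/\Gamma$.
- **(E2)** Every assignment to the free variables has a *completion* at which all rows of $P$ have residual at most $6d\,\eta(P)$. Its values on $X_v$ are computed from the free values in $X_v$ with $d^{O(1)}$ operations.
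- **(E3)** If $u$ vanishes on the free variables, then $\|u\|\le\Gamma\|A_Pu\|$.

The reported objects may depend on the history of updates.

*Proof.* Each node $v$ at level $j\ge1$ holds a multiset of equations in the variables $X_v$. These are the rows of $P$ located at $v$, read as equations, together with equations sent by its children. Each is stored as an integer combination of rows of $P$ of weight at most $\Gamma_j/\Delta$.

Equations at $v$ with the same left-hand side form a *class*. There are at most $(D+1)^d$ classes. For each class with at least two members, maintain a pair whose right-hand sides differ by at least half the diameter of the class. Send the difference of this pair to the dummy node $o$.

Choose one representative from each nonempty class. Consider the coefficients of the representatives on the variables owned by $v$, and choose a nonsingular submatrix of maximum order. Let $\pi$ be its determinant, with $\pi=1$ if it is empty. Its rows are the *pivot equations* and its columns are the *pivot variables*. The other variables owned by $v$ are free.

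For each non-pivot representative $e$, Cramer's rule gives a combination $\pi e-\sum_l\lambda_le_l$ with the pivot equations $e_l$ that contains no variable owned by $v$. Send it to the parent. By (C), its weight is at most $\Gamma_{j-1}/\Delta$.

All equations at $o$ have the form $0=\beta$ and weight at most $\Gamma$. Keep them in a queue keyed by $|\beta|$. Let $\eta(P)$ be the reported key, or $0$ if the queue is empty. Let $Z(P)$ be the set of rows used by the reported equation. Evaluating this combination at any point proves (E1).

The completion is defined by solving the pivot equations from the top down. We claim that every equation at level $j$ has residual at most $(2+4j)\eta(P)$ there. This holds at level 0, since every key is at most $2\eta(P)$.

At level $j\ge1$, pivot equations have residual 0. A non-pivot representative has residual $1/|\pi|\le1$ times that of the equation it sent to level $j-1$. Every class has diameter at most $4\eta(P)$. The claim follows by induction, and it implies (E2).

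Suppose $A_Pu=0$ and $u$ vanishes on the free variables. Then the left-hand sides of all pivot equations vanish at $u$, so $u=0$, level by level. Thus this admissible system has only the zero solution, and Lemma 6 gives (E3).

An update affects only the nodes on one path to $o$. From the bottom up, withdraw and recompute the at most $2(D+1)^d$ equations sent by each of them. This takes $\rho^{O(d)}$ operations. ∎

### 4.4 Solving the linear program

The algorithm deletes rows that are slack at $x^*$ until the remaining rows are consistent as equations. To recognize slack rows it approximates $x^*$ on finer and finer grids. Each grid is placed so that most rows almost pass through its origin. Those rows then need no update in the dynamic program when the grid changes.

Set

$$C=\Gamma(6d\Gamma+\rho),\qquad K=4\Gamma C,\qquad N=18d\Gamma K .$$

All three are $\rho^{O(1)}$. We maintain:

- the set $T$ of undeleted rows and a subset $P\subseteq T$, each in the structure of Lemma 12;
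- a partition of $T\setminus P$ into *groups*;
- the dynamic program on $\{-N,\dots,N\}^m$ for $G(u)=w^\top u+\sum_{i\in T}(a_iu-\beta_i)^+$, where $\beta_i=0$ for all $i\in P$.

Initially $P=T$ is the set of all rows. The algorithm repeats the following **phase**.

1. Let $\eta=\eta(T)$, and let $\bar x$ be the completion of the zero assignment for $T$. If $\eta=0$, output $\bar x$ and stop. Otherwise put $\delta=\eta/K$.
2. While $\eta(P)>\delta$, remove $Z(P)$ from $P$ and make it a new group.
3. Let $x^0$ be the completion for $P$ whose free values are copied from $\bar x$. For $i\in T\setminus P$, set $\beta_i=\lfloor(b_i-a_ix^0)/\delta\rfloor$. Let $u$ be the minimizer of $G$ given by the dynamic program, and let $\hat x=x^0+\delta u$. Call a row *far* if its residual at $\hat x$ exceeds $C\delta$.
4. Delete all far rows of $T\setminus P$. Then, while $\eta(T)>\eta/2$, find a far row in $Z(T)$ and delete it. If a row to be deleted has $a_i\hat x>b_i$, report infeasibility and stop.
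5. Dissolve each group that lost a row. Return its remaining rows to $P$ and reset their $\beta_i$ to 0.

During a phase, the vectors $\bar x,x^0,u,\hat x$ are not written out. They are evaluated on a set $X_v$ when needed, in time $\rho^{O(d)}$.

These vectors must stay fixed during step 4. We therefore keep two identical copies of the structure for $T$. One is updated immediately and supplies $\eta(T)$ and $Z(T)$. The other copy, the structure for $P$ and the dynamic program receive the deletions at the end of step 4.

**Correctness.** We maintain the invariant that every deleted row satisfies $a_ix^*<b_i$. Let $F_T$ be $F$ with the deleted terms omitted. It agrees with $F$ near $x^*$. By convexity, $x^*$ is its unique minimizer.

Consider the start of a phase. In $F_T$, replace each $b_i$ by $a_i\bar x$, obtaining $F'$. By (E2), each $b_i$ changes by at most $6d\eta$. The function $F'$ is bounded below, since it differs from $F_T$ by a bounded amount. The map $u\mapsto F'(\bar x+u)-F'(\bar x)$ is positively homogeneous, hence nonnegative. So $\bar x$ minimizes $F'$, and Lemma 11(a) gives

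$$\|\bar x-x^*\|\le6d\Gamma\eta.\tag{1}$$

If $\eta=0$, then $\bar x=x^*$. All rows of $T$ are tight and all deleted rows are slack. So the output is feasible, and it is optimal by Lemma 10.

Now let $\eta>0$. After step 2, the rows of $P$ have residual at most $6d\delta$ at $x^0$. Thus $\|A_P(x^0-\bar x)\|\le12d\eta$. By (E3) and (1),

$$\|x^0-x^*\|\le18d\Gamma\eta=N\delta .$$

So the box searched in step 3 contains $x^*$.

Put $b_i'=a_ix^0+\delta\beta_i$. Then $|b_i'-b_i|\le6d\delta$ for all $i\in T$. With these right-hand sides, the penalty function at $x^0+\delta u$ equals $w^\top x^0+\delta G(u)$. Lemma 11(b) gives $\|\hat x-x^*\|\le(6d\Gamma+\rho)\delta$. Hence

$$|a_i\hat x-a_ix^*|\le C\delta\quad\text{for every row }i.\tag{2}$$

By (2), for a far row the number $a_ix^*-b_i$ is nonzero and has the sign of $a_i\hat x-b_i$. This preserves the invariant. By Lemma 10, it also justifies a report of infeasibility.

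Since $2C\delta=\eta/(2\Gamma)$, inequality (2) also shows:

$$\text{a row whose residual at }x^*\text{ exceeds }\eta/(2\Gamma)\text{ is far.}\tag{3}$$

By (E1) and (3), $Z(T)$ contains a far row whenever $\eta(T)>\eta/2$. So step 4 can always be carried out.

**Running time.** Each completed phase deletes a row and at least halves $\eta$. So there are $O(n)$ phases.

Each dissolved group is charged to one of its deleted rows, and the groups existing at any one time are disjoint. So $O(n)$ groups are ever created, each with at most $\Gamma$ rows.

Consider a group created in a phase with value $\eta$. By (E1), it contains a row whose residual at $x^*$ exceeds $\eta/(K\Gamma)$. By (3), this row is far after $\lceil\log_2K\rceil$ further phases. So each group exists for $O(\log K)$ phases.

A phase makes $O(1)$ updates and evaluations for each row in a group, and $O(\Gamma)$ for each deleted row. The total is $O(n\Gamma\log K)$. Including initialization and output, this amounts to $\rho^{O(d)}n$ arithmetic and queue operations.

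It remains to bound the numbers. Stored equations are combinations of input rows of weight at most $\Gamma$. On each $X_v$, the vectors $\bar x$ and $x^0$ have a common denominator that is a product of at most $2t$ pivot determinants. They are recomputed from the stored equations in each phase, so denominators do not accumulate. Table entries lie in $\mathbb Z[\varepsilon]$.

Thus all numbers have $O(\log(n+\|b\|+\|c\|)+d\log\rho)$ bits. Multiword operations cost only a factor $(d\log\rho)^{O(1)}$. Together with Section 4.1, this proves **Theorem 1**. ∎

## 5. The parallel algorithm

By Section 4.1, it suffices to compute the minimizer $x^*$ of $F$ in time $(2\Delta)^{O(d^22^d)}\log^{2d+1}n$. The linear program is feasible exactly when $x^*$ is feasible.

Replace each node by a path, so that the shape becomes $(1,\dots,1)$. In this section $\Gamma=(2\Delta)^{2^d}/2$ is the constant for that shape. Trees are treated independently, so assume there is one root, owning $x_1$.

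Fixing $x_1=\xi$ splits $F$ into functions of the same form on the subtrees, with rational right-hand sides. The proof of Lemma 10 applies to each of them. An **evaluation** at $\xi$ minimizes them recursively in parallel, with processors distributed in proportion to their sizes. It returns the restricted minimizer $x(\xi)$ and the value $\Phi(\xi)=\min\{F(x):x_1=\xi\}$.

The function $\Phi$ is convex and has the unique minimizer $x_1^*$. Changing $x_1$ from $x_1^*$ to $\xi$ changes each right-hand side by at most $\Delta|\xi-x_1^*|$. So Lemma 11(a) gives

$$|a_ix(\xi)-a_ix^*|\le\Gamma^3|\xi-x_1^*|.\tag{4}$$

Let $T^*$ be the set of rows tight at $x^*$. These rows have rank $m$. Otherwise $F$ would be affine, and hence constant, on a segment with midpoint $x^*$.

**Lemma 13.** Given $\xi$, let $\lambda=|\xi-x_1^*|$. With $O(\log(n\Gamma))$ evaluations and $\Gamma^{O(1)}\log n$ further time, we can either detect that $\lambda=0$, or find a set $S\supseteq T^*$ of rows whose residuals at $x^*$ are less than $\lambda/\Gamma$.

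*Proof.* Let $\tau_i$ be the residual of row $i$ at $x(\xi)$, and let $\tau=\max_{i\in T^*}\tau_i$. By (4), $\tau\le\Gamma^3\lambda$. Lemma 6, applied to the equations of $T^*$, gives $\lambda\le\Gamma\tau$.

Put $Q=8\Gamma^4$. Sort the distinct candidates

$$\xi+\frac{k\,\tau_i}{Q\Gamma^3},\qquad i\text{ a row},\quad k\in\mathbb Z,\quad|k|\le Q\Gamma^4,$$

using parallel merge sort [19]. Find a candidate $\xi'$ of least $\Phi$-value by binary search.

The candidates with $\tau_i=\tau$ form a grid of mesh at most $\lambda/Q$ that covers $[\xi-\lambda,\xi+\lambda]$. Since $\Phi$ strictly decreases up to $x_1^*$ and strictly increases after it, $|\xi'-x_1^*|\le\lambda/Q$. In particular, $\xi'=\xi$ exactly when $\lambda=0$.

Otherwise $\lambda'=|\xi'-\xi|$ lies in $[\lambda/2,3\lambda/2]$. Let $S$ be the set of rows with residual at most $2\Gamma^3\lambda'/Q$ at $x(\xi')$. By (4), $S$ contains $T^*$. Also by (4), each row of $S$ has residual at most $4\Gamma^3\lambda/Q=\lambda/(2\Gamma)$ at $x^*$. ∎

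To choose $\xi$, we define implicit multisets $\mathcal E_v(T)$ of equations for each row set $T\supseteq T^*$. The multiset $\mathcal E_v(T)$ contains the rows of $T$ located at $v$. For each child $u$, writing $e_u$ for the coefficient of $x_u$ in $e$, it also contains

- every $e\in\mathcal E_u(T)$ with $e_u=0$, and
- the equation $e'_u\,e-e_u\,e'$ for every ordered pair $e,e'\in\mathcal E_u(T)$.

By induction, the equations at the root have weight at most $\Gamma$, and there are at most $(3n)^{2^d}$ of them. Each root equation $\alpha x_1=\beta$ with $\alpha\ne0$ gives a **proposal** $\beta/\alpha$.

Deleting rows from $T$ can only remove proposals. At least one proposal exists. Indeed, the construction is Gaussian elimination, so without a proposal the value $x_1=1$ would extend to a vector in $\ker A_T=\{0\}$.

Call a number **$\theta$-central** for a multiset if at least a fraction $\theta$ of the elements lie weakly on each side of it.

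**Lemma 14.** A $2^{-2^d}$-central value of the proposals can be computed in time $\Gamma^{O(d)}\log n$.

*Proof.* Split each $\mathcal E_v(T)$ into at most $\Gamma^{O(d)}$ classes by left-hand side. From the bottom up, we compute the size of each class at level $j$ and a $\theta_j$-central value of its right-hand sides. Medians give $\theta_d=1/2$.

A class at level $j-1$ is a union of parts of three kinds: a single row, a class of a child, or the equations formed by all pairs from two classes of one child.

In a part of the third kind, the right-hand side is a fixed linear combination of two independently chosen right-hand sides. The same combination of their central values is therefore $\theta_j^2$-central. So every part has a known size and a known $\theta_j^2$-central value.

The median of these values, weighted by size, is $(\theta_j^2/2)$-central for the class. Thus $\theta_{j-1}=\theta_j^2/2$, which gives $\theta_1=2\cdot2^{-2^d}$.

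At the root, divide the central value of each class with $\alpha\ne0$ by $\alpha$, and take one more weighted median. Each level needs only sorting and prefix sums on $\Gamma^{O(d)}n$ items. ∎

*Proof of Theorem 2.* Start with $T$ equal to the set of all rows. In each round, compute $\xi$ by Lemma 14 and apply Lemma 13. If $\lambda=0$, return $x(\xi)$. Otherwise replace $T$ by $T\cap S$. Evaluations always use the full function $F$.

Before this replacement, at least a fraction $2^{-2^d}$ of the proposals are at distance at least $\lambda$ from $x_1^*$, because $\xi$ is central.

Afterwards, each root equation $\alpha x_1=\beta$ is a combination of rows of $S$ of weight at most $\Gamma$. So $|\alpha x_1^*-\beta|<\lambda$. Since $\alpha$ is an integer, every remaining proposal is at distance less than $\lambda$ from $x_1^*$.

Each round thus removes at least a fraction $2^{-2^d}$ of the proposals, and one always remains. So there are at most $\Gamma^{O(1)}\log n$ rounds. The time $W_k$ for depth $k$ satisfies

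$$W_k\le\Gamma^{O(d)}\log^2n\cdot(W_{k-1}+\log n),\qquad W_0=0 .$$

Hence $W_d\le\Gamma^{O(d^2)}\log^{2d+1}n$. The final dynamic program, run with the original shape, adds $M^{O(M^2)}\log n$. ∎

## 6. Lower bounds

For a positive integer $q$, a **$q$-gadget** is a homogeneous system of equations with coefficients in $\{0,\pm1\}$ and two terminal variables $y,z$. Its integer solutions must project exactly onto $\{(y,z)\in\mathbb Z^2:z=qy\}$.

We use the classical encoding of 3-SAT by simultaneous incongruences [20]. Take a formula with $\nu\ge2$ variables and no tautological clause. Let $p_1,\dots,p_\nu\le\nu^2$ be the first primes. An integer $x$ encodes an assignment through its residues modulo the $p_i$. We impose conditions of the form

$$\exists y\in\mathbb Z:\quad\alpha\le x-qy\le\beta,\qquad\text{with }q\le\nu^6 .$$

- For each variable, use $(q,\alpha,\beta)=(p_i,0,1)$.
- For each clause, let $q$ be the product of its primes, and let $a$ be the residue modulo $q$ that falsifies it. Use $(q,a+1,a+q-1)$.

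By the Chinese remainder theorem, these conditions are solvable exactly when the formula is satisfiable. We implement each condition by its own $q$-gadget and the rows $\alpha\le x-z\le\beta$. Different conditions share only $x$.

*Proof of Theorem 4(b).* Let $k$ be the least power of two with $k^k>\nu^6$, so $k=O(\log\nu/\log\log\nu)$. Let $H$ be the Sylvester–Hadamard matrix of order $k$. It has entries $\pm1$ and satisfies $H^\top H=kI$.

Write $q=\sum_{j<k}q_jk^j$ in base $k$. With $y_0=y$, impose

$$u=H(y_0,\dots,y_{k-1})^\top,\qquad(y_1,\dots,y_k)^\top=H^\top u,$$
$$v_l=\sum_{j:\,q_j\ge l}y_j\quad(1\le l<k),\qquad z=\sum_lv_l .$$

The first line forces $y_j=k^jy$. The second then gives $z=\sum_jq_jy_j=qy$. Every integer $y$ extends to an integer solution.

The program has shape $(1,s)$ with $s=O(k)$. Since $s^{o(s)}=\nu^{o(1)}$, the stated running time would contradict ETH. ∎

For part (a), define the *depth* of a gadget as its primal treedepth after deleting the terminals. Let $h(\ell)$ be the least number such that every $q\le2^\ell$ has a gadget of depth at most $h(\ell)$. It is finite, since one can add up $q$ copies of $y$.

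The next lemma expresses $q$ through three numbers with small factors, in the spirit of [21]. It then bisects chains, as in [8].

**Lemma 15.** For all large $\ell$ and all $k=2^a$ with $2\le k\le\sqrt\ell$,
$$h((k-1)\ell)\le h(\ell)+a+3 .$$

*Proof.* A product of $k$ integers from $[1,2^\ell]$ has a gadget of depth at most $a+h(\ell)$. To see this, chain the $k$ gadgets and delete the $k-1$ connecting variables by repeated bisection.

Now let $q\le2^{(k-1)\ell}$. Choose $e\ge0$ with $2^{(k-1)\ell}\le2^eq<2^{(k-1)\ell+1}$.

For large $\ell$ there are at least $2^\ell/\ell$ primes up to $2^\ell$. The number of distinct products of $k$ of them is therefore at least
$$2^{k\ell}/(k\ell)^k\ge2^{(k-1)\ell+1}.$$
So two such products $\Pi>\Pi'$ are congruent modulo $2^eq$. Write $\Pi-\Pi'=2^eqv$, where $1\le v\le2^\ell$.

Since $2^e\le2^{(k-1)\ell}$, the number $\Pi''=2^ev$ is also a product of $k$ integers from $[1,2^\ell]$. Use three chains to impose

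$$u_1=\Pi y,\qquad u_2=\Pi'y,\qquad u_3=\Pi''z,$$

and add the equation $u_1-u_2=u_3$. This is a $q$-gadget. Deleting $u_1,u_2,u_3$ separates the three chains, which gives the bound on its depth. ∎

*Proof of Theorem 4(a).* For large $\mu$, take $a=\lfloor\mu/3\rfloor$ and $\mu'=\mu-a+1$. Apply Lemma 15 with $\ell=2^{\mu'}$. Since $(2^a-1)2^{\mu'}\ge2^\mu$, we get

$$h(2^\mu)-\mu\le h(2^{\mu'})-\mu'+4 .$$

As $\mu'\le2\mu/3+2$, iterating gives $h(2^\mu)\le\mu+O(\log\mu)$.

Choose the least $\mu$ with $2^\mu\ge6\log_2\nu$. The gadgets have size $\nu^{O(1)}$. They can be constructed in time $\nu^{O(1)}$ by exhaustive search, since every product involved is at most $2^{2^{\mu+1}}=\nu^{O(1)}$.

The whole program has treedepth at most $d=\mu+\lceil C_0\log_2\mu\rceil$ for an absolute constant $C_0$. For $C=C_0+1$ we have $2^d/d^C=o(\log\nu)$. The stated running time would thus decide 3-SAT in time $2^{\nu^{o(1)}}$, contradicting ETH. ∎

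**Standard form.** Theorem 4 also holds for systems $Ax=b$, $x\ge0$. Adding a multiple of $\prod_ip_i$ to $x$ makes all variables nonnegative, except the vector $u$ in part (b), which we split into two parts. Each condition needs two slack variables. These changes increase $d$ by $O(1)$ and $s$ by a constant factor.

**Theorem 3 is nearly tight unconditionally.** Take $q$-gadgets for all $q\le q_0$ with a common terminal $z=x$, and minimize $x$ subject to $x\ge1$. The relaxation has optimum 1. Every integer solution has $x$ divisible by $\operatorname{lcm}(1,\dots,q_0)=2^{\Omega(q_0)}$. So for $\Delta=1$, proximity can be as large as $2^{2^{2^d/d^{O(1)}}}$ for treedepth $d$, and $2^{s^{\Omega(s)}}$ for shape $(1,s)$.
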